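\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmm}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{cProof}{Proof of Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{\textbf{Randomly matchable hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph is randomly matchable if each of its maximal matchings is perfect. Sumner proved that the only connected graphs with this property are $K_{2n}$ and $K_{n,n}$. We prove a structure theorem for every rank: a randomly matchable hypergraph is described by a family of vertex sets of bounded degree, labelled by elements of an abelian group. In particular, a $k$-uniform hypergraph whose connectivity exceeds a constant depending on $k$ is randomly matchable if and only if its edges are the minimal zero-sum sets of a vertex labelling with total sum zero. We deduce that there are only $n^{\Theta(n)}$ randomly matchable $k$-uniform hypergraphs on $n$ vertices, and that for an odd prime $k$ those of large codegree are exactly the ones given by the Erd\H os--Ginzburg--Ziv theorem. Finally, we show that the $14$-connected randomly matchable triple systems form five explicit families, and that every connected one either lies in the first family or has at most $27$ classes of twins.
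\end{abstract}

\section{Introduction}
A graph or a hypergraph is \emph{equimatchable} if all its maximal matchings have the same size, and \emph{randomly matchable} if they are all perfect. The problem of describing equimatchable graphs goes back to Gr\"unbaum \cite{grunbaum}. Much of their theory rests on the theorem of Sumner \cite{sumner} that a connected randomly matchable graph is $K_{2n}$ or $K_{n,n}$. These two graphs reappear as building blocks in the work of Lesk, Plummer, and Pulleyblank \cite{LPP} and of Favaron \cite{favaron}. Eiben and Kotrb\v c\'ik \cite{EK} proved that one of them remains whenever a vertex and a minimal matching isolating it are deleted from a $2$-connected factor-critical equimatchable graph, and used this to improve the bounds of \cite{KP} for graphs on surfaces.

The same question for hypergraphs asks which partition problems are solved by every run of the greedy algorithm. It includes the problem of randomly $F$-decomposable graphs introduced by Ruiz \cite{ruiz}, which has been solved for particular graphs $F$, see \cite{BHG}. The closest general results known to us concern recognition. For fixed $F$, respectively fixed rank, the property can be tested in polynomial time, by Caro, Rojas, and Ruiz \cite{CRR} and by Caro, Seb\H o, and Tarsi \cite{CST}. We are not aware of a structural description even for triple systems.

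There is an algebraic source of examples. Label a finite set $V$ by elements of an abelian group so that the labels add up to zero, and take as edges the minimal nonempty subsets with sum zero. We call the result a \emph{zero-sum hypergraph}. It is randomly matchable, because the vertices missed by any matching have sum zero. Sumner's graphs are of this kind: label $K_{2n}$ by $1\in\Z_2$, and the two sides of $K_{n,n}$ by $\pm1\in\Z$. Our main result says that in every rank, abelian groups account for everything except a structure of bounded degree.

\begin{thmm}
For every $k\ge2$ there are constants $\Delta$ and $t$ with the following property. Every randomly matchable hypergraph of rank at most $k$ has a family of vertex sets of size at most $k$, called pieces, labelled by elements of an abelian group so that
\begin{itemize}
\item[i)] every vertex lies in at most $\Delta$ pieces;
\item[ii)] every edge is a disjoint union of pieces;
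\item[iii)] a union of pairwise disjoint pieces can be partitioned into edges if and only if their labels add up to zero;
\item[iv)] if a vertex $v$ cannot be isolated by deleting at most $t$ other vertices, then $\{v\}$ is a piece.
\end{itemize}
In particular, a $(t+1)$-connected $k$-uniform hypergraph is randomly matchable if and only if it is a zero-sum hypergraph.
\end{thmm}

The constants do not depend on the number of vertices, and no density is assumed. For every $k\ge3$ there are arbitrarily large connected examples in which the pieces cannot all be single vertices.

The proof looks for large families of disjoint small sets which can replace each other in any matching. We refine these families until edges rarely cut their members. One can then add, formally, unlimited copies of the members without raising the rank, and the relations among the copies define the group.

Several ingredients have predecessors. That random matchability is governed by boundedly many edges at a time is the idea behind \cite{CRR,CST}. Lattices generated by edges appear as obstructions to perfect matchings in dense hypergraphs in \cite{KM}, and our interchangeable sets resemble the closeness relation of the absorbing method \cite{LM}. Set systems satisfying Lemma \ref{lem:diff}\,i) are known as Dynkin systems or concrete logics, and their representation by kernels of group-valued measures was studied by Navara \cite{navara}.

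Section 2 fixes the terminology and Section 3 contains the proof of the main theorem. In Section 4 we apply it to hypergraphs with large degrees and to enumeration. Section 5, which is independent of Sections 3 and 4, gives the explicit description for triple systems.

\section{Preliminaries}
A hypergraph $H$ has a finite vertex set $V$ and a set of nonempty subsets of $V$ called edges. Its \emph{rank} is the largest size of an edge. It is \emph{$k$-uniform} if all edges have size $k$, and a \emph{triple system} if it is $3$-uniform. Deleting a vertex also deletes the edges containing it, and a vertex is \emph{isolated} if it lies in no edge. We call $H$ \emph{$r$-connected} if it has more than $r$ vertices and stays connected after the deletion of any set of fewer than $r$ vertices.

A \emph{matching} is a set of pairwise disjoint edges. It \emph{covers} every subset of its union, and it is \emph{perfect} if it covers $V$. A set is \emph{matchable} if it equals the union of a matching. In particular, the empty set is matchable.

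\begin{lem}\label{lem:diff}
Let $H$ be randomly matchable.
\begin{itemize}
\item[i)] If $A\subseteq B$ are matchable, then so is $B\setminus A$.
\item[ii)] If $X,Y,C,A$ are pairwise disjoint and $X\cup C$, $Y\cup C$, and $X\cup A$ are matchable, then so is $Y\cup A$.
\end{itemize}
\end{lem}
\begin{proof}
Every matching extends to a perfect one, so complements of matchable sets are matchable. For i), take the complement of $A\cup(V\setminus B)$. For ii), remove $X\cup C$ from $(X\cup A)\cup(Y\cup C)$.
\end{proof}

A \emph{sunflower} with \emph{kernel} $C$ is a family of distinct sets any two of which intersect exactly in $C$. We need two classical results.

\begin{theorem}[\cite{ER}]\label{thm:sunflower}
Any family of more than $s!\,r^s$ sets of size $s$ contains a sunflower with $r+1$ members.
\end{theorem}

\begin{theorem}[\cite{EGZ}]\label{thm:EGZ}
Any sequence of $2p-1$ elements of $\Z_p$ has $p$ terms with sum zero.
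\end{theorem}

\section{Structure of randomly matchable hypergraphs}
Throughout this section $H$ is a randomly matchable hypergraph of rank at most $k$, where $k\ge 2$. Put
$$
L=k^{4k},\qquad N=(2kL)^k,\qquad t=t(k)=k^{2k+2}N,\qquad t_s=(2k)^{s-1}t,
$$
and note that $L>3k^3$. Fix a perfect matching of $H$ and let $\widehat X$ denote the union of its edges meeting $X$. The set $\widehat X$ is matchable and has at most $k|X|$ vertices. If $Y$ is disjoint from $\widehat X$, then so is $\widehat Y$.

We first define the pieces. A set $X$ is \emph{$r$-mobile} if for every $Z\subseteq V\setminus X$ with $|Z|\le r$ some matchable set contains $X$ and avoids $Z$. By keeping only the edges meeting $X$, this matchable set can be chosen with at most $k|X|$ vertices. A set $X$ is \emph{mobile} if $1\le|X|\le k$ and $X$ is $t_{|X|}$-mobile. A \emph{piece} is a mobile set that is not a disjoint union of two mobile sets. Every edge is mobile, and hence is a disjoint union of pieces.

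\begin{lem}\label{lem:degree}
Every vertex lies in at most $\Delta=k\cdot k!\,t_k^{\,k}$ pieces.
\end{lem}
\begin{proof}
Otherwise Theorem \ref{thm:sunflower} gives a sunflower of $t_k+1$ pieces of the same size $s\ge2$ with a nonempty kernel $C$. Any set of at most $t_s$ vertices outside $C$ misses one of these pieces, so $C$ is $t_s$-mobile. Let $X$ be one of the pieces. We show that $X\setminus C$ is $t_{s-1}$-mobile. Then both $C$ and $X\setminus C$ are mobile, which is a contradiction.

Let $Z$ be disjoint from $X\setminus C$, with $|Z|\le t_{s-1}$. Choose a matchable set $B\supseteq X$ that avoids $Z\setminus X$ and has at most $k^2$ vertices. The set $D=\widehat{Z\cup B}$ has at most $k(t_{s-1}+k^2)\le t_s$ vertices, so there is a matchable set $C\cup Y$ with $Y\cap D=\emptyset$. Then $\widehat Y$ avoids $D$, and $B\cup\widehat Y$ is matchable. By Lemma \ref{lem:diff}, so is $(B\setminus C)\cup(\widehat Y\setminus Y)$. This set contains $X\setminus C$ and avoids $Z$.
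\end{proof}

The next two lemmas provide the generators of the group. Disjoint sets $X$ and $Y$ are \emph{interchangeable} if, for every $A\subseteq V\setminus(X\cup Y)$, the set $X\cup A$ is matchable exactly when $Y\cup A$ is. A \emph{bundle} is a family of pairwise disjoint, pairwise interchangeable nonempty sets of the same size, this size being at most $k$.

\begin{lem}\label{lem:bundle}
Let $|C|\le k^2$, and let $\cR$ be a family of more than $3k^3$ pairwise disjoint $s$-subsets of $V\setminus C$, where $1\le s\le k$. If $X\cup C$ is matchable for every $X\in\cR$, then $\cR$ is a bundle.
\end{lem}
\begin{proof}
Let $X,Y\in\cR$ be distinct, let $A$ avoid $X\cup Y$, and suppose that $X\cup A$ is the union of a matching. After setting aside its edges disjoint from $X$, we may assume $|X\cup A|\le k^2$. For $B=A\cup X\cup Y\cup C$ we have $|\widehat B|\le3k^3$, so some $P\in\cR$ avoids $\widehat B$. The set $Q=\widehat P\setminus P$ also avoids $B$. Since $P\cup C$, $X\cup C$, and $P\cup Q$ are matchable, Lemma \ref{lem:diff}\,ii) shows that $X\cup Q$ is matchable. Likewise $Y\cup Q$ is matchable. A third application, to $X\cup Q$, $Y\cup Q$, and $X\cup A$, shows that $Y\cup A$ is matchable.
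\end{proof}

A set $C$ \emph{cuts} a set $X$ if $C\cap X=\emptyset$ and $C\cup Y$ is an edge for some nonempty proper subset $Y$ of $X$. A bundle $\cR$ is \emph{solid} if $|\cR|\ge L$ and every set cuts fewer than $|\cR|/L$ of its members.

\begin{lem}\label{lem:solid}
In any bundle with at least $N$ members, some member is a disjoint union of members of solid bundles.
\end{lem}
\begin{proof}
Consider subfamilies $\{X_i:i\in I\}$ together with partitions $X_i=X_i^1\cup\dots\cup X_i^m$ such that $|I|\ge(2kL)^{k-m+1}$ and each $\cR^j=\{X_i^j:i\in I\}$ is a bundle. There is such a system with $m=1$, and always $m\le k$. Take one with $m$ maximum. It suffices to prove that every $\cR^j$ is solid.

Suppose that $\cR^1$ is not. As $|I|\ge L$, some set $C$ cuts at least $|I|/L$ of its members. These have at least two vertices, so $m\le k-1$. For at least $|I|/(kL)\ge2(2kL)^{k-m}$ indices $i$ we can partition $X_i^1$ into nonempty sets $Y_i$ and $Z_i$ so that the sets $C\cup Y_i$ are edges of the same size. Keep only these indices. By Lemma \ref{lem:bundle} the sets $Y_i$ form a bundle.

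Fix one index $o$ and put $Q=\widehat{X_o^1}\setminus X_o^1$. Discard the at most $k^2$ indices $i$ for which $X_i^1$ meets $\widehat{X_o^1}$. At least $(2kL)^{k-m}>3k^3$ indices remain. For each of them, replace $X_o^1$ by $X_i^1$ in the matchable set $X_o^1\cup Q$, and then replace $Y_i$ by $Y_o$. This shows that $Z_i\cup(Y_o\cup Q)$ is matchable. Since $|Y_o\cup Q|\le k^2$, the sets $Z_i$ form a bundle by Lemma \ref{lem:bundle}. We have obtained a system with $m+1$ parts, a contradiction.
\end{proof}

We can now construct the labelling.

\begin{theorem}\label{thm:main}
There is a map $\varphi$ from the mobile sets of $H$ to an abelian group such that, for any number of pairwise disjoint mobile sets $X_1,\dots,X_m$, their union is matchable if and only if $\varphi(X_1)+\dots+\varphi(X_m)=0$.
\end{theorem}

\begin{proof}
Let $\cB$ be the set of all solid bundles. A \emph{word} is a pair $(A,x)$, where $A\subseteq V$ and $x\in\Z_{\ge0}^{\cB}$. Its \emph{length} is $|A|+\sum_{\cR}x(\cR)$, and it is \emph{short} if its length is at most $k^2$. The sum $(A,x)+(A',x')=(A\cup A',x+x')$ is defined when $A\cap A'=\emptyset$. We write $(A',x')\le(A,x)$ if $A'\subseteq A$ and $x'\le x$, and in that case the difference of the two words is defined.

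To \emph{realise} a word $(A,x)$, choose $x(\cR)$ members of each $\cR\in\cB$ so that all chosen sets are disjoint from each other and from $A$. Their union with $A$ is a \emph{realisation}. A realisation of a short word has at most $k^3$ vertices, and one can be found greedily.

\begin{claim}\label{cl:real}
If one realisation of a short word is matchable, then all are.
\end{claim}
\begin{cProof}
Given two realisations, choose a third whose chosen members avoid both. This is possible because solid bundles have more than $3k^3$ members. Either of the given realisations is turned into the third by replacing one member at a time, and no step affects matchability.
\end{cProof}

Call a short word \emph{null} if its realisations are matchable, and \emph{basic} if moreover its length is at most $k$. If $w'\le w$ are null, then $w-w'$ is null. Indeed, a realisation of $w$ splits into realisations of $w'$ and $w-w'$, and Lemma \ref{lem:diff} applies. Let $\cN$ be the set of all sums of basic words, with no restriction on length. Every short word in $\cN$ is null, and $(A,0)\in\cN$ if and only if $A$ is matchable.

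\begin{claim}\label{cl:basic}
Every null word belongs to $\cN$.
\end{claim}
\begin{cProof}
By induction on length, it is enough to find a nonzero basic word below a given nonzero null word $(A,x)$. List the bundles of $x$ with multiplicity as $\cR_1,\dots,\cR_m$, and choose $X_i\in\cR_i$ uniformly and independently. Let $B_i$ be the union of $A$ and all $X_j$ with $j\ne i$. Call $i$ \emph{bad} if $X_i$ meets $B_i$ or is cut by a subset of $B_i$.

The set $B_i$ is independent of $X_i$ and has at most $k^3$ vertices. A cutting set has at most $k-1$ vertices, and $B_i$ has at most $(k^3+1)^{k-1}\le k^{4k-4}$ subsets that small. By solidity, the probability that some index is bad is at most
$$
k^2\cdot\frac{k^3+k^{4k-4}}{L}\le\frac{2}{k^2}<1.
$$
An outcome without bad indices gives a realisation. It is nonempty and matchable, so it contains an edge $e$. As $e\setminus X_i$ does not cut $X_i$, each $X_i$ is contained in $e$ or disjoint from $e$. Hence $e$ realises a nonzero basic word below $(A,x)$.
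\end{cProof}

\begin{claim}\label{cl:global}
If $w,w'\in\cN$ and $w'\le w$, then $w-w'\in\cN$.
\end{claim}
\begin{cProof}
Subtracting the summands of $w'$ one by one, we may assume that $w'$ is basic. Write $w$ as a sum of basic words. Since $w'$ has length at most $k$, we can select at most $k$ of the summands so that their sum $u$ satisfies $u\ge w'$. The word $u$ is short and null. Thus $u-w'$ is null and lies in $\cN$ by Claim \ref{cl:basic}. Adding the remaining summands gives $w-w'\in\cN$.
\end{cProof}

\begin{claim}\label{cl:label}
For every mobile set $X$ there is a vector $x_X$ with $(X,x_X)\in\cN$.
\end{claim}
\begin{cProof}
The set $X$ is $t$-mobile. We can therefore successively choose $k^{2k}N$ matchings covering $X$, each consisting of edges that meet $X$, so that no vertex outside $X$ is used by two of them. Some $N$ of these matchings induce the same partition of $X$ and agree on the size of the edge containing each part.

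Let $C$ be a part. If $C$ is an edge, then $(C,0)$ is basic. Otherwise we have $N$ edges $C\cup P$ in which the sets $P$ are nonempty, pairwise disjoint, disjoint from $C$, and of the same size. They form a bundle by Lemma \ref{lem:bundle}, and by Lemma \ref{lem:solid} one of them is a disjoint union of members of solid bundles. The corresponding edge realises a basic word $(C,x)$. Summing over all parts proves the claim.
\end{cProof}

Let $T=\{x:(\emptyset,x)\in\cN\}$. This set contains $0$ and is closed under addition, so $T-T$ is a subgroup of $\Z^{\cB}$. By Claim \ref{cl:global}, the nonnegative vectors of $T-T$ are exactly those of $T$. Define $\varphi(X)$ to be the class of $x_X$ in $\Z^{\cB}/(T-T)$.

Let $A$ be the union of pairwise disjoint mobile sets $X_1,\dots,X_m$, and put $x=\sum_i x_{X_i}$. Then $(A,0)+(\emptyset,x)\in\cN$. By Claim \ref{cl:global}, one of these two summands lies in $\cN$ if and only if the other does. Hence $A$ is matchable if and only if $x\in T$, that is, if and only if $\sum_i\varphi(X_i)=0$.
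\end{proof}

This proves the theorem stated in the introduction, with $t=k^{O(k^2)}$ and $\Delta=k^{O(k^3)}$. Part i) is Lemma \ref{lem:degree}, part iii) is contained in Theorem \ref{thm:main}, and parts ii) and iv) follow from the definition of a piece. Its last assertion holds in the following stronger form.

\begin{theorem}\label{thm:zero}
Let $H$ be a $k$-uniform hypergraph in which no vertex can be isolated by deleting at most $t(k)$ other vertices. Then $H$ is randomly matchable if and only if it is a zero-sum hypergraph.
\end{theorem}
\begin{proof}
Suppose that $H$ is randomly matchable. All singletons are mobile, so Theorem \ref{thm:main} gives a vertex labelling whose zero-sum sets are the matchable sets. The set $V$ is matchable, and the minimal nonempty matchable sets are the edges. The converse was observed in the introduction.
\end{proof}

\section{Degrees and the number of randomly matchable hypergraphs}
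Our first application concerns the minimum degree, that is, the least number of edges containing a vertex.

\begin{theorem}\label{thm:dense}
Let $H$ be a randomly matchable $k$-uniform hypergraph with $n$ vertices and minimum degree $\delta>t(k)\,n^{k-2}$. Then $H$ is a zero-sum hypergraph. If moreover $\delta\ge\varepsilon n^{k-1}$ for some $\varepsilon>0$, then the labelling takes at most $\varepsilon^{1-k}$ values.
\end{theorem}
\begin{proof}
Two vertices lie together in at most $n^{k-2}$ edges, so Theorem \ref{thm:zero} applies. Call a label \emph{common} if at least $\varepsilon n$ vertices carry it. The label of a vertex of an edge is determined by the rest of the edge. Hence fewer than $n^{k-2}\cdot\varepsilon n$ edges through a vertex $v$ contain another vertex whose label is not common. It follows that $-\varphi(v)$ is a sum of $k-1$ common labels, and there are at most $1/\varepsilon$ common labels.
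\end{proof}

The exponent $k-2$ cannot be lowered.

\begin{prop}\label{prop:example}
For every $k\ge3$ there are connected randomly matchable $k$-uniform hypergraphs of arbitrarily large order $n$ and minimum degree $\Omega(n^{k-2})$ which are not zero-sum hypergraphs.
\end{prop}
\begin{proof}
For $k=3$, take $\Z_6$ and three further disjoint sets $Z_0,Z_1,Z_2$ of size $m$. The edges are the six cyclic triples $\{i,i+1,i+2\}$, the antipodal triples $\{i,i+3,z\}$ with $i\in\{0,1,2\}$ and $z\in Z_i$, and all transversals of $Z_0,Z_1,Z_2$.

A cyclic triple meets every antipodal triple and every cyclic triple other than its complement. So a maximal matching containing a cyclic triple also contains its complement. Any other maximal matching contains an antipodal triple, hence at most $m-1$ transversals, and hence three antipodal triples. In both cases equally many vertices of $Z_0,Z_1,Z_2$ are left for the transversals, and the matching is perfect.

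A labelling with sum zero on $\{0,1,2\}$, $\{1,2,3\}$, and $\{2,3,4\}$ has sum zero on $\{0,2,4\}$, which is not an edge. Thus the hypergraph is not a zero-sum hypergraph. For $k>3$, add $k-3$ new sets of size $m+2$ and extend every edge in all possible ways by one vertex from each. Both properties are preserved, and the minimum degree is at least $m^{k-2}$.
\end{proof}

For odd prime rank, a constant bound on codegrees determines the group.

\begin{theorem}
Let $p$ be an odd prime, and let $H$ be a $p$-uniform hypergraph on at least $p$ vertices in which every set of $p-1$ vertices lies in more than $t(p)$ edges. Then $H$ is randomly matchable if and only if there is a labelling $V\to\Z_p$ with total sum zero whose zero-sum $p$-sets are precisely the edges of $H$.
\end{theorem}
\begin{proof}
Given such a labelling, the vertices missed by a matching have sum zero and their number is divisible by $p$. If there are $p$ of them they form an edge, and if there are more they contain an edge by Theorem \ref{thm:EGZ}.

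Conversely, let $H$ be randomly matchable and put $t=t(p)$. Since $|V|\ge t+p$, deleting at most $t$ vertices isolates no vertex, and Theorem \ref{thm:zero} gives a labelling $\varphi$. Let $K$ be the set of labels carried by more than $t$ vertices. The labels of any $p-1$ vertices have their sum in $-K$. In particular $K\ne\emptyset$, and any sum of $p-1$ elements of $K$ lies in $-K$, which implies $|K+K|\le|K|$. For $a\in K$, the set $G=K-a$ therefore satisfies $G+G=G$ and is a finite subgroup. For every vertex $v$, both $\varphi(v)+(p-2)a$ and $(p-1)a$ lie in $-K$, so $\varphi(v)\in K$.

Write $[g]$ for the unit vector of $g$ in $\Z^K$, and let $T\subseteq\Z_{\ge0}^K$ consist of the multisets that split into zero-sum multisets of size $p$. A multiset of size at most $p^2$ is carried by a set of vertices, so it lies in $T$ if and only if its sum is zero. The argument of Claim \ref{cl:global} now shows that $T$ contains all nonnegative vectors of the group $\Lambda=T-T$.

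Fix $g\in K$. Two pairs of labels with equal sums can be completed to zero-sum multisets by the same $p-2$ labels. Consequently $u\mapsto[g+u]-[g]$ is a homomorphism from $G$ to $\Z^K/\Lambda$. For $h=-(p-1)g\in K$ we have $p[g]\equiv[g]-[h]$ modulo $\Lambda$, so the vector $|G|\,p\,[g]$ lies in $\Lambda$, and hence in $T$. This means that $pg=0$. As $g$ was arbitrary, $G$ is a vector space over $\Z_p$.

Suppose that $u,u'\in G$ are linearly independent. The multiset
$$
[a]+(p-1)[a+u]+(p-1)[a+u']+[a+u+u']
$$
has size $2p$ and sum zero, so it lies in $T$. But it has no zero-sum submultiset of size $p$, a contradiction. Thus $G$ embeds in $\Z_p$, and $\varphi-a$ is the required labelling.
\end{proof}

The last application needs no assumption on degrees or connectivity.

\begin{theorem}
For fixed $k\ge2$ and $n$ divisible by $k$, the number of randomly matchable $k$-uniform hypergraphs on a given set of $n$ vertices is $n^{\Theta(n)}$.
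\end{theorem}
\begin{proof}
Perfect matchings alone give the lower bound. For the upper bound, let $\mathcal P$ be the set of pieces of $H$, so $|\mathcal P|\le\Delta n$. Let $\Lambda\subseteq\Z^{\mathcal P}$ be the group generated by the indicator vectors of all partitions of edges into pieces. By Theorem \ref{thm:main}, a $k$-set is an edge if and only if it has a partition into pieces whose indicator vector lies in $\Lambda$. Hence $\mathcal P$ and $\Lambda$ determine $H$.

Choose a maximal linearly independent set of the generators, of size $r\le\Delta n$. It generates a subgroup whose index in $\Lambda$ is at most the absolute value of a nonzero $r\times r$ minor, and so at most $k^{r/2}$ by Hadamard's inequality. Adding a generator outside the current subgroup at least halves the index. Therefore $O(n)$ of the indicator vectors generate $\Lambda$. Each of them, and each piece, can be chosen in $n^{O(1)}$ ways.
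\end{proof}

\section{Randomly matchable triple systems}
For $k=3$ the structure can be made explicit. Given a partition of $V$ into classes, the \emph{type} $\tau$ of a set records the number $\tau(C)$ of its vertices in each class $C$. A triple system is \emph{free} if it has a partition into classes and a perfect matching $M$ such that
\begin{itemize}
\item its edges are all the triples having the type of an edge of $M$, and
\item for each such type $\tau$ there is a class $C$ in which the edges of $M$ of other types cover fewer than $\tau(C)$ vertices.
\end{itemize}
For example, the second condition holds if each type uses a class that no other type uses. Four more families are given by the arrays
$$
\begin{pmatrix}1&2&3\\4&5&6\\7&8&9\end{pmatrix},\quad
\begin{pmatrix}1&2&3\\1&2&3\\4&5&6\end{pmatrix},\quad
\begin{pmatrix}1&2&3\\1&2&3\\1&2&3\end{pmatrix},\quad
\begin{pmatrix}1&2&3\\1&4&5\\6&7&8\end{pmatrix}.
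$$
An \emph{array system} has one class for each symbol of one of these arrays, and its edges are all the triples whose type is a row or a column. The class sizes are arbitrary subject to two conditions: there is a perfect matching, and for the fourth array the classes $2$ and $4$ have at most one vertex each.

\begin{prop}\label{prop:suff}
Free systems and array systems are randomly matchable.
\end{prop}
\begin{proof}
In a free system, let $M$ have $m_\tau$ edges of type $\tau$. The class $C$ from the definition has fewer than $(m_\tau+1)\tau(C)$ vertices, so no matching has more than $m_\tau$ edges of type $\tau$. The set missed by a matching thus has the type of a union of edges of $M$, and is matchable.

For array systems, by induction it suffices to show that each edge $e$ lies in a perfect matching, or equivalently that some perfect matching contains an edge of the type of $e$. Let $M$ be a perfect matching with no such edge. Looking at the edges of $M$ that cover $e$, we find that $M$ has three edges whose types are the three lines of the array perpendicular to the type of $e$. For the first three arrays this holds because each class occurs in just two types. For the fourth array the same reason settles the types $678$, $247$, and $358$. If $e$ has type $123$, then $M$ uses $247$ and $358$, hence not $145$, and hence $116$. The type $145$ is symmetric. If $e$ has type $116$, then $M$ uses $678$, and it uses both $123$ and $145$ because neither can occur twice. In every case, splitting the union of the three edges in the other direction gives the required perfect matching.
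\end{proof}

From now on $H$ is a connected randomly matchable triple system. Two vertices are \emph{twins}, written $u\approx v$, if they are equal or their transposition is an automorphism of $H$. This is an equivalence relation, and types will refer to its classes. Any triple with the type of an edge is an edge. Consider the property
\begin{equation}\label{eq:twin}
\text{if $\{a,b,x\}$ and $\{a,b,y\}$ are edges, then $x\approx y$.}
\end{equation}

\begin{lem}\label{lem:twin}
If (\ref{eq:twin}) fails, then $H$ has at most nine classes of twins, and some vertex can be isolated by deleting five others.
\end{lem}
\begin{proof}
We abbreviate $\{a,b,c\}$ to $abc$. Let $abx$ and $aby$ be edges with $x\not\approx y$. By symmetry there is an edge $xcd$ avoiding $y$ such that $ycd$ is not an edge. By Lemma \ref{lem:diff}\,ii) the pairs $ab$ and $cd$ meet, say $c=a$, and clearly $d\ne b$. Rename $y,b,a,x,d$ as $0,1,2,3,4$. Then $012$, $123$, $234$ are edges and $024$ is not.

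We claim that every edge which contains $3$ and avoids $0,1,2$ contains $4$. If $3pq$ were a counterexample, Lemma \ref{lem:diff}\,ii) with $C=\{1,2\}$ would give the edge $0pq$, and then with $C=\{p,q\}$ the edge $024$.

Extending $012$ to a perfect matching, we therefore find an edge $345$ with a new vertex $5$. Identify $S=\{0,\dots,5\}$ with $\Z_6$. By complementation in $S$, all six cyclic triples are edges, while $024$ and $135$ are not. So the claim holds after any rotation of $S$. It follows that no edge meets $S$ in exactly one vertex, or exactly in a pair $\{i,i+2\}$. Nor does an edge meet $S$ exactly in $\{i,i+1\}$. Indeed, suppose that $01z$ is an edge with $z\notin S$. As $V\setminus S$ is matchable, it contains an edge $zpq$, and Lemma \ref{lem:diff}\,ii) gives the forbidden edge $2pq$.

Thus an edge meeting both $S$ and $V\setminus S$ has the form $\{i,i+3,z\}$. For $i=0,1,2$ let $Z_i$ be the set of all such $z$. Let $h$ be an edge disjoint from $S$ and containing some $z\in Z_i$. The set $(S\cup h)\setminus\{i,i+3,z\}$ splits into two edges, both of which meet $S$, so $h\subseteq Z_0\cup Z_1\cup Z_2$. By connectivity, $V=S\cup Z_0\cup Z_1\cup Z_2$. Every edge through $z\in Z_i$ either contains $\{i,i+3\}$ or avoids it, so the vertices of $Z_i$ are twins by Lemma \ref{lem:diff}\,ii). Finally, deleting $1,\dots,5$ isolates $0$.
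\end{proof}

In the next three lemmas we assume (\ref{eq:twin}). It implies that two edges containing pairs of the same type have the same type.

A \emph{grid} is a $3\times3$ array $W=(w_{ij})$ of distinct vertices, called \emph{cells}, in which the rows $R_i$ and the columns $C_j$ are edges and no row has the type of a column. Rows and columns are \emph{lines}, and two cells not on a common line are \emph{skew}. Skew cells are never twins: if $w_{11}\approx w_{22}$, then $R_1$ and $C_2$ contain pairs of the same type.

\begin{lem}\label{lem:grid}
Let an edge $e$ be covered by a matching that has no edge of the type of $e$. Then three edges $f_1,f_2,f_3$ of the matching meet $e$. The set $(f_1\cup f_2\cup f_3)\setminus e$ splits into two edges $e',e''$, and for any such splitting there is a grid with rows $f_1,f_2,f_3$ and columns $e,e',e''$.
\end{lem}
\begin{proof}
Edges of different types share at most one vertex, which gives the first assertion. A splitting exists by Lemma \ref{lem:diff}. If, say, $e'$ had the type of $f_1$, then $e\cup e''$ would have the type of $f_2\cup f_3$. Then $e$ and one of $f_2,f_3$ would contain pairs of the same type, a contradiction. So each of $e,e',e''$ differs in type from each $f_i$, and meets it exactly once.
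\end{proof}

\begin{lem}\label{lem:twist}
Let an edge $g$ meet a grid $W$ only in $w_{11}$. If $g$ has the type of neither $R_1$ nor $C_1$, then $g=\{w_{11},p,q\}$, where $\{p,w_{22},w_{33}\}$ and $\{q,w_{23},w_{32}\}$ are edges.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:grid} to $C_1$ and the matching $\{g,R_2,R_3\}$. The only alternative to the conclusion is that the new columns are $\{p,w_{22},w_{32}\}$ and $\{q,w_{23},w_{33}\}$. Then $p\approx w_{12}$ and $q\approx w_{13}$, so $g$ has the type of $R_1$.
\end{proof}

\begin{lem}\label{lem:attach}
Let an edge $h$ be disjoint from a grid $W$, and let some edge $g$ meet both $h$ and $W$. Then $h$ and two parallel lines of $W$ are the rows of a grid.
\end{lem}
\begin{proof}
Suppose first that some $p\in h$ is a twin of a cell, say of $w_{11}$. After transposing we may assume that $h$ does not have the type of $C_1$. Then Lemma \ref{lem:grid} applies to $\{p,w_{21},w_{31}\}$ and the matching $\{h,R_2,R_3\}$.

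Otherwise, no edge meeting $h$ has the type of a line. Some edge $e$ consists of a vertex of $h$ and two cells: either $g$ itself, or an edge given by Lemma \ref{lem:twist}. The type of $e$ differs from those of $h$ and of all lines, so its two cells lie in different rows. Apply Lemma \ref{lem:grid} to $e$ and the matching formed by $h$ and these two rows.
\end{proof}

\begin{theorem}\label{thm:triple}
Every connected randomly matchable triple system is free or has at most $27$ classes of twins. A $14$-connected triple system is randomly matchable if and only if it is free or an array system.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:suff} and Lemma \ref{lem:twin}, it remains to consider a connected randomly matchable $H$ satisfying (\ref{eq:twin}).

\begin{claim}
If $H$ has no grid, then it is free.
\end{claim}
\begin{cProof}
Let $M$ be a perfect matching and $\tau$ the type of an edge. If the edges of $M$ of other types covered at least $\tau(C)$ vertices of every class $C$, they would cover an edge of type $\tau$, and Lemma \ref{lem:grid} would give a grid. So they cover fewer than $\tau(C)$ vertices of some class $C$. As $|C|\ge\tau(C)$, the type $\tau$ occurs in $M$.
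\end{cProof}

We may now fix a grid $W$.

\begin{claim}
There are at most $27$ classes of twins.
\end{claim}
\begin{cProof}
Partition $V\setminus W$ into edges, and call one of them \emph{attached} if some edge meets both it and $W$. By Lemma \ref{lem:attach}, an attached edge $h$ forms a grid $W_h$ with two lines of $W$. Suppose that some edge meets $h$ and another member $h'$ of the partition. Then $h'$ forms a grid with two lines of $W_h$. These two lines contain a cell of $W$, so $h'$ is attached. By connectivity all members of the partition are attached, and so every vertex outside $W$ forms an edge with two cells. If these cells lie on a line, the vertex is a twin of a cell. Otherwise, by (\ref{eq:twin}), its class is determined by one of the $18$ skew pairs.
\end{cProof}

For the rest of the proof let $H$ be $14$-connected. Then every vertex lies in an edge avoiding any prescribed set of at most $13$ other vertices.

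\begin{claim}\label{cl:one}
An edge meeting $W$ in a single cell has the type of a line through that cell.
\end{claim}
\begin{cProof}
Otherwise we have the configuration of Lemma \ref{lem:twist}. Put $s=w_{11}$ and rename $w_{22},w_{23},w_{32},w_{33}$ as $1,2,3,4$. The other six vertices of $W\cup g$ can be indexed by unordered pairs so that $\{i,j,p_{ij}\}$ and $\{s,p_{ij},p_{lm}\}$ are edges whenever $\{i,j,l,m\}=\{1,2,3,4\}$. For $\{j,l,m\}=\{2,3,4\}$ the array
$$
W_j=\begin{pmatrix}1&l&p_{1l}\\ m&j&p_{mj}\\ p_{1m}&p_{lj}&s\end{pmatrix}
$$
is a grid. Indeed, up to rearrangement one of these arrays is $W$, and the others come from Lemma \ref{lem:grid} applied to $C_1$ and $\{g,R_2,R_3\}$, and to $R_1$ and $\{g,C_2,C_3\}$. Hence no two of $1,2,3,4,s$ are twins, and the three edges $\{1,j,p_{1j}\}$ have different types.

Take an edge $f=\{1,u,v\}$ with $u,v\notin W\cup g$. Suppose that it has none of these three types. By Lemma \ref{lem:twist} applied to $W_j$, for each $j\in\{2,3,4\}$ one of $u,v$ forms an edge with $j$ and $s$. Then two of $2,3,4$ are twins by (\ref{eq:twin}), which is impossible. So we may assume that $u\approx j$ and $v\approx p_{1j}$ for some $j$. Lemma \ref{lem:twist} still applies to $f$ and $W_j$. The triple $\{v,j,s\}$ is not an edge, since $s\not\approx1$. Therefore $\{u,j,s\}$ is an edge.

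Carry out this argument four times, avoiding also the vertices $u$ found earlier; at most $13$ vertices have to be avoided. Two of the resulting vertices $u,u'$ are twins of the same $j$, say of $4$, and then $\{s,u,u'\}$ is an edge. The edge $\{s,p_{12},p_{34}\}$ is covered by $\{s,u,u'\}$, $\{1,2,p_{12}\}$, and $\{3,4,p_{34}\}$. It differs in type from the first because $4$ and $p_{12}$ are skew in $W_4$, and from the other two because they are perpendicular to it in $W_4$. Lemma \ref{lem:grid} gives a grid with $u,u'$ in one row and their twin $4$ in another. This grid has skew twins, a contradiction.
\end{cProof}

\begin{claim}\label{cl:all}
Every edge has the type of a line of $W$.
\end{claim}
\begin{cProof}
Suppose that an edge $e$ meets $W$ and does not have the type of a line, and choose it with $|e\cap W|$ minimum. By Claim \ref{cl:one} and (\ref{eq:twin}) it contains two skew cells, say $w_{22}$ and $w_{33}$. Take an edge meeting $W\cup e$ only in $w_{23}$. By Claim \ref{cl:one} it contains a twin of $w_{22}$ or of $w_{33}$ outside $W\cup e$. Substituting this twin in $e$ contradicts minimality. Hence every edge containing a twin of a cell has the type of a line, and connectivity completes the argument.
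\end{cProof}

It remains to decide which cells are twins. A cell is \emph{rich} if it has at least two twins outside $W$. Of two skew cells, say $w_{22}$ and $w_{33}$, at least one is rich. To see this, apply Claim \ref{cl:one} to three edges through $w_{23}$ that are otherwise disjoint from each other and from $W$. A \emph{copy} of a pair of cells is a pair of the same type outside $W$. Any pair of rich cells has a copy.

\begin{claim}\label{cl:copy}
If $w_{11}\approx w_{21}$ and $\{w_{12},w_{13}\}$ has a copy, then $R_1$ and $R_2$ have the same type. The same holds after permuting or transposing the lines of $W$.
\end{claim}
\begin{cProof}
The copy forms with $w_{21}$ an edge of the type of $R_1$. By Claim \ref{cl:one} this is the type of $R_2$ or of $C_1$, and the latter is excluded in a grid.
\end{cProof}

Since skew cells are not twins, two rows of the same type are twins column by column, and similarly for columns. For the same reason, equal types cannot occur both among the rows and among the columns. So if all pairs of twin cells come from parallel lines of the same type, then by Claim \ref{cl:all} the system $H$ is given by one of the first three arrays.

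Otherwise we may assume that $w_{11}\approx w_{21}$ while $R_1$ and $R_2$ have different types. By Claim \ref{cl:copy}, neither $\{w_{12},w_{13}\}$ nor $\{w_{22},w_{23}\}$ has a copy, so each contains a cell that is not rich. These two cells are not skew; let them be $w_{12}$ and $w_{22}$. Every cell of $C_1\cup C_3$ is skew to one of them and is thus rich. As the two pairs have no copies, $w_{12}$ and $w_{22}$ have no twins at all outside $W$.

The type of $C_2$ differs from those of $C_1$ and $C_3$ because $w_{12}$ is not rich. The types of $C_1$ and $C_3$ differ because $w_{13}\not\approx w_{21}$. By Claim \ref{cl:copy}, no row contains two twin cells. Deleting the classes that meet $C_2$ therefore separates $C_1$ from $C_3$. These classes must have at least $14$ vertices in total, so $w_{32}$ is rich. Now all cells of $R_3$ are rich and its type differs from those of $R_1$ and $R_2$. By Claim \ref{cl:copy}, no cell of $R_3$ is a twin of another cell. Finally, a second pair of twins between $R_1$ and $R_2$ would give these rows the same type. Hence $H$ is given by the fourth array, with $\{w_{12}\}$ and $\{w_{22}\}$ as the classes $2$ and $4$.
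\end{proof}

For equimatchable triple systems in general, no efficiently checkable description should be expected; see \cite{CST} for hardness results of this kind. Take an instance of $3$-dimensional matching with parts $X,Y,Z$ of equal size. Add an edge $\{x,x',x''\}$ for each $x\in X$ and an edge $\{v,u,u'\}$ for each $u\in Y\cup Z$, where $v$ and all primed vertices are new. Every edge has exactly one vertex in $X\cup\{v\}$, every maximal matching covers $X$, and some maximal matching misses $v$ exactly when the instance has a solution. So recognition is coNP-complete. This leaves open the analogue of the factor-critical graphs of \cite{EK}, in which maximal matchings miss only a few vertices.

\begin{problem}
Let $H$ have rank at most $k$, and let each of its maximal matchings miss at most $d$ vertices. Is there a constant $c=c(k,d)$ such that, after deleting at most $c$ vertices, $H$ is a spanning subhypergraph of a randomly matchable hypergraph in which every matchable set of more than $c$ vertices contains an edge of $H$?
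\end{problem}

\end{document}
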